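\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}

\numberwithin{equation}{section}

\begin{document}

\title[Heat Kernels and the Binomial Distribution]{Heat Kernels of the Discrete Laguerre Operators and the Binomial Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kostenko's formula for the heat kernels of the discrete Laguerre operators and of his sharp ultracontractivity estimate. A dilation of the spectral variable turns the normalized kernel into a weighted scalar product of two binomial distributions. For $\alpha\ge 0$ the weights do not exceed one, and this is the estimate. The same representation shows that ultracontractivity holds exactly when $\alpha\ge -1/2$. For negative $\alpha$ we also find all times at which the sharp estimate remains valid.
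\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Jacobi matrices
\begin{equation}\label{eq:H}
H_\alpha := \begin{pmatrix}
1+\alpha & -\sqrt{1+\alpha} & 0 & \cdots \\[1mm]
-\sqrt{1+\alpha} & 3+\alpha & -\sqrt{2(2+\alpha)} & \ddots \\[1mm]
0 & -\sqrt{2(2+\alpha)} & 5+\alpha & \ddots \\
\vdots&\ddots&\ddots&\ddots
\end{pmatrix},\quad \alpha>-1,
\end{equation}
known as the discrete Laguerre operators. Their nonzero entries are
\[
h_{n,n}=2n+1+\alpha,\qquad h_{n,n+1}=h_{n+1,n}=-\sqrt{(n+1)(n+1+\alpha)},\qquad n\ge 0.
\]

These operators arise in noncommutative scalar field theory (see the references in \cite{kkt}). Dispersive estimates for $\E^{-\I tH_\alpha}$ were obtained in \cite{kt,kkt} and, recently, in \cite{li}. The heat semigroup has an older history in probability: after a diagonal similarity transformation it describes a linear birth-and-death process with immigration, which Karlin and McGregor \cite{km} analyzed by means of Laguerre polynomials.

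The two central results of Kostenko's paper \cite{kos} are an expression for the kernel of $\E^{-tH_\alpha}$ through Jacobi polynomials \cite[Theorem 4.1]{kos} and the identity
\begin{equation}\label{eq:intro}
\|\E^{-tH_\alpha}\|_{\ell^1(\sigma_\alpha)\to\ell^\infty(\sigma_\alpha^{-1})}=\frac{1}{(1+t)^{1+\alpha}},\qquad t>0,\quad \alpha\ge 0,
\end{equation}
with the weight $\sigma_\alpha(n)=\binom{n+\alpha}{n}^{1/2}$, complemented by the inequality ``$\ge$'' for $\alpha\in(-1,0)$ \cite[Theorem 4.6]{kos}. In \cite{kos} the kernel is found from a tabulated Laplace transform and two hypergeometric transformations. The norm is then reduced to the diagonal of the kernel with the help of the Markov property, and the diagonal is estimated through the coefficientwise inequality
\[
\binom{n+\alpha}{k}\binom{n}{k}\le \binom{n+\alpha}{n}\binom{2n}{2k}.
\]

Our aim is to show that all of these steps can be avoided. Let $b_n$ be the binomial distribution with $n$ trials and success probability $1/(1+t)$. One change of variables in the spectral integral gives
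\begin{equation}\label{eq:introK}
\frac{\E^{-tH_\alpha}(n,m)}{\sigma_\alpha(n)\sigma_\alpha(m)}=\frac{1}{(1+t)^{1+\alpha}}\sum_{k\ge 0}\frac{b_n(k)\,b_m(k)}{\sigma_\alpha(k)^2}.
\end{equation}
If $\alpha\ge 0$, then $b_m(k)\le 1\le\sigma_\alpha(k)^2$, so the sum is at most $\sum_k b_n(k)=1$. It equals $1$ for $n=m=0$, and \eqref{eq:intro} follows.

The ingredients are classical. The change of variables is handled by the multiplication formula for Laguerre polynomials \cite[(18.18.12)]{dlmf}, usually attributed to Erd\'elyi. The sum in \eqref{eq:introK} is, term by term, the hypergeometric sum \cite[(4.7)]{kos}, and we claim no novelty for this evaluation of the integral. Moreover, Miclo and Patie \cite{mp} have shown that the binomial kernel acts as a dilation for the above birth-and-death process. What we add is the observation that the sharp bound can be read off once the terms are grouped as in \eqref{eq:introK}, together with the consequences for $\alpha<0$.

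The note is organized as follows. Section \ref{sec:II} contains the spectral representation of $H_\alpha$. In Section \ref{sec:III} we prove both results of \cite{kos} quoted above in full (Theorems \ref{thm:kernel} and \ref{thm:norm}).

Section \ref{sec:IV}, on which these proofs do not depend, deals with $\alpha\in(-1,0)$, where \cite{kos} gives only a lower bound. The norm turns out to be infinite for $\alpha<-1/2$. For $\alpha\in[-1/2,0)$ it is finite, and the equality in \eqref{eq:intro} holds precisely for $t\ge|\alpha|/(2+2\alpha)$ (Theorem \ref{thm:neg}). The two facts about Jacobi polynomials that we use are stated in Appendix \ref{app}.

\subsection*{Notation}
We write $\Z_{\ge0}=\{0,1,2,\dots\}$ and $\R_{>0}=(0,\infty)$. For $k\in\Z_{\ge 0}$ we put $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$, and $\binom{x}{k}=(x-k+1)_k/k!$. For a positive sequence $\sigma$, the norms in $\ell^1(\sigma)$ and $\ell^\infty(\sigma^{-1})$ are $\sum_n|u_n|\sigma(n)$ and $\sup_n|u_n|/\sigma(n)$, respectively. The standard basis of $\ell^2=\ell^2(\Z_{\ge0})$ is $(\delta_n)_{n\ge0}$, and $A(n,m):=\langle A\delta_n,\delta_m\rangle_{\ell^2}$. Testing on the vectors $\delta_n$ and using the triangle inequality, one has
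\begin{equation}\label{eq:opnorm}
\|A\|_{\ell^1(\sigma)\to\ell^\infty(\sigma^{-1})}=\sup_{n,m\ge0}\frac{|A(n,m)|}{\sigma(n)\sigma(m)}.
\end{equation}

\section{The discrete Laguerre operator}\label{sec:II}

Fix $\alpha>-1$ and set
\begin{equation}\label{eq:sigma}
\sigma_\alpha(n)^2:=\frac{(\alpha+1)_n}{n!}=\prod_{j=1}^n\Big(1+\frac{\alpha}{j}\Big),\qquad
\rho_\alpha(d\lambda):=\frac{\E^{-\lambda}\lambda^\alpha}{\Gamma(\alpha+1)}\,d\lambda\quad\text{on }\R_{>0}.
\end{equation}
It is convenient to normalize the Laguerre polynomials by their value at zero:
\begin{equation}\label{eq:phi}
\phi_n(\lambda):=\frac{L_n^{(\alpha)}(\lambda)}{L_n^{(\alpha)}(0)}=\sum_{j=0}^n\binom{n}{j}\frac{(-\lambda)^j}{(\alpha+1)_j}.
\end{equation}
They form a complete orthogonal system in $L^2(\R_{>0};\rho_\alpha)$ and satisfy
\begin{gather}
\int_0^\infty\phi_n\phi_m\,d\rho_\alpha=\frac{\delta_{n,m}}{\sigma_\alpha(n)^2},\label{eq:orth}\\
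\lambda\phi_n=-n\phi_{n-1}+(2n+1+\alpha)\phi_n-(n+1+\alpha)\phi_{n+1};\label{eq:rec}
\end{gather}
see \cite[(5.1.1), (5.1.6), (5.1.10) and Theorem 5.7.1]{sz}.

Since $\sum_n|h_{n,n+1}|^{-1}=\infty$, the matrix \eqref{eq:H} is essentially self-adjoint on finitely supported sequences by Carleman's criterion \cite[p.~24]{akh}. Its closure, which is the maximal operator in $\ell^2$, is again denoted by $H_\alpha$. The map $\delta_n\mapsto\sigma_\alpha(n)\phi_n$ extends to a unitary operator from $\ell^2$ onto $L^2(\R_{>0};\rho_\alpha)$, and by \eqref{eq:rec} it transforms $H_\alpha$ into multiplication by $\lambda$. Hence
\begin{equation}\label{eq:spec}
\frac{\E^{-tH_\alpha}(n,m)}{\sigma_\alpha(n)\sigma_\alpha(m)}=\int_0^\infty \E^{-t\lambda}\phi_n(\lambda)\phi_m(\lambda)\,\rho_\alpha(d\lambda),\qquad t>0.
\end{equation}

\section{The heat semigroup}\label{sec:III}

For $p\in(0,1]$ let
\[
b_n(k;p):=\binom{n}{k}p^k(1-p)^{n-k},\qquad 0\le k\le n,
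\]
and $b_n(k;p):=0$ for $k>n$. These numbers are nonnegative and their sum over $k$ is $1$. Given $t>0$, we always take
\[
p=\frac{1}{1+t},\qquad b_n(k):=b_n(k;p)=\binom{n}{k}\frac{t^{n-k}}{(1+t)^n}.
\]

\subsection{The kernel}

We first recall the multiplication formula and its proof.

\begin{lemma}\label{lem:mult}
For all $n\ge 0$ and $x\in\R$,
\[
\phi_n(px)=\sum_{k=0}^n b_n(k)\,\phi_k(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, comparing the coefficients of $x^j$ reduces the claim to
\[
\binom{n}{j}p^j=\sum_{k=j}^n b_n(k)\binom{k}{j}.
\]
This is the binomial theorem, because $\binom{n}{k}\binom{k}{j}=\binom{n}{j}\binom{n-j}{k-j}$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\alpha>-1$, $t>0$ and $n,m\in\Z_{\ge0}$. Then
\begin{equation}\label{eq:K}
\frac{\E^{-tH_\alpha}(n,m)}{\sigma_\alpha(n)\sigma_\alpha(m)}=\frac{K_t(n,m)}{(1+t)^{1+\alpha}},\qquad
K_t(n,m):=\sum_{k\ge0}\frac{b_n(k)\,b_m(k)}{\sigma_\alpha(k)^2}.
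\end{equation}
In particular, the kernel is positive and symmetric. In terms of Jacobi polynomials,
\begin{equation}\label{eq:Jac}
\E^{-tH_\alpha}(n,m)=\frac{1}{(1+t)^{1+\alpha}}\Big(\frac{t-1}{t+1}\Big)^n\Big(\frac{t}{t+1}\Big)^{m-n}\frac{\sigma_\alpha(m)}{\sigma_\alpha(n)}\,P_n^{(\alpha,m-n)}\Big(\frac{t^2+1}{t^2-1}\Big),
\end{equation}
where the value at $t=1$ is understood as a limit.
\end{theorem}

\begin{proof}
The substitution $\lambda=px$ turns $\E^{-t\lambda}\rho_\alpha(d\lambda)$ into $p^{1+\alpha}\rho_\alpha(dx)$. Thus the right-hand side of \eqref{eq:spec} equals
\[
p^{1+\alpha}\int_0^\infty\phi_n(px)\phi_m(px)\,\rho_\alpha(dx)=p^{1+\alpha}\sum_{k\ge0}\frac{b_n(k)\,b_m(k)}{\sigma_\alpha(k)^2}
\]
by Lemma \ref{lem:mult} and \eqref{eq:orth}. This is \eqref{eq:K}.

Next, $\binom{n}{k}\sigma_\alpha(n)^2/\sigma_\alpha(k)^2=\binom{n+\alpha}{n-k}$, so
\[
\sigma_\alpha(n)^2K_t(n,m)=\frac{t^{m-n}}{(1+t)^{n+m}}\sum_{k=0}^n\binom{n+\alpha}{n-k}\binom{m}{k}t^{2(n-k)}.
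\]
By \eqref{eq:JacDef}, the last sum is $(t^2-1)^nP_n^{(\alpha,m-n)}\big(\frac{t^2+1}{t^2-1}\big)$, which gives \eqref{eq:Jac}.
\end{proof}

\subsection{The sharp estimate}

\begin{theorem}\label{thm:norm}
For all $\alpha>-1$ and $t>0$,
\begin{equation}\label{eq:norm}
\|\E^{-tH_\alpha}\|_{\ell^1(\sigma_\alpha)\to\ell^\infty(\sigma_\alpha^{-1})}\ge\frac{1}{(1+t)^{1+\alpha}}.
\end{equation}
If $\alpha\ge0$, then equality holds for every $t>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:opnorm} and \eqref{eq:K}, the norm equals $(1+t)^{-1-\alpha}\sup_{n,m}K_t(n,m)$, and $K_t(0,0)=1$. If $\alpha\ge0$, then $b_m(k)\le1\le\sigma_\alpha(k)^2$ by \eqref{eq:sigma}, and hence
\[
K_t(n,m)\le\sum_{k\ge0}b_n(k)=1.\qedhere
\]
\end{proof}

\begin{remark}
Let us comment on the relation to earlier work.
\begin{itemize}
\item[(i)] The Markov property is now a consequence of the formula for the kernel. Indeed, the binomial series gives
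\[
\sum_{m\ge k}\sigma_\alpha(m)^2b_m(k)=\sigma_\alpha(k)^2p^k\sum_{j\ge0}\frac{(\alpha+1+k)_j}{j!}(1-p)^j=\frac{\sigma_\alpha(k)^2}{p^{1+\alpha}}.
\]
By \eqref{eq:K}, the positive matrix with entries $\sigma_\alpha(n)^{-1}\E^{-tH_\alpha}(n,m)\sigma_\alpha(m)$ therefore has all row sums equal to $1$. This is the stochastic completeness proved in \cite[Lemma 4.8]{kos}.
\item[(ii)] One can also deduce \eqref{eq:intro} from the sharp weighted dispersive estimate of \cite{kkt}, by applying the maximum principle to $K_t(n,m)$ as a polynomial in $p$ on the disc $|p-1/2|\le1/2$. That estimate, however, rests on a Bernstein-type inequality for Jacobi polynomials, which is not needed here.
\end{itemize}
\end{remark}

\section{Negative values of the parameter}\label{sec:IV}

For $\alpha<0$ the weights $\sigma_\alpha(k)^{-2}$ in \eqref{eq:K} grow, since
\begin{equation}\label{eq:asymp}
\sigma_\alpha(k)^2\asymp(k+1)^\alpha
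\end{equation}
by Stirling's formula. They compete with the height of $b_n$, which is of order $n^{-1/2}$.

\begin{theorem}\label{thm:neg}
Let $t>0$.
\begin{itemize}
\item[(i)] If $\alpha\in(-1,-1/2)$, then the norm in \eqref{eq:norm} is infinite.
\item[(ii)] If $\alpha\in[-1/2,0)$, then this norm is finite, and equality holds in \eqref{eq:norm} if and only if
\begin{equation}\label{eq:thr}
t\ge\frac{|\alpha|}{2(1+\alpha)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
As before, we have to study $\sup_{n,m}K_t(n,m)$. Put $\kappa_n:=K_t(n,n)>0$. Constants below may depend on $\alpha$ and $t$.

(i) Let $n\ge1$. The distribution $b_n$ has mean $np$ and variance at most $n/4$. By Chebyshev's inequality it assigns mass at least $3/4$ to the set $I_n$ of those $k\in\Z_{\ge 0}$ with $|k-np|\le\sqrt n$. This set has at most $3\sqrt n$ elements, so the Cauchy--Schwarz inequality yields
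\[
\sum_{k\in I_n}b_n(k)^2\ge\frac{3}{16\sqrt n}.
\]
For large $n$ all $k\in I_n$ satisfy $k\ge np/2$. Hence \eqref{eq:asymp} gives $\kappa_n\ge c\,n^{-\alpha-1/2}$ with some $c>0$, and $\kappa_n\to\infty$.

(ii) Stirling's formula at the mode of $b_m$ gives $\max_k b_m(k)\le C(m+1)^{-1/2}$. Since $b_m(k)=0$ for $k>m$, we get
\[
b_m(k)\le C(k+1)^{-1/2}\le C'\sigma_\alpha(k)^2
\]
for all $k$ and $m$. Thus $K_t(n,m)\le C'$ and the norm is finite. Furthermore,
\[
\kappa_1=\frac{t^2+(1+\alpha)^{-1}}{(1+t)^2},
\]
so \eqref{eq:thr} is equivalent to $\kappa_1\le1$. It remains to show that $\kappa_1\le1$ implies $K_t(n,m)\le1$ for all $n$ and $m$.

Suppose first that $t\ge1$, that is, $p\le1/2$. By the binomial theorem, as in the proof of Lemma \ref{lem:mult},
\[
b_m(k;p)=\sum_{j=k}^m b_m(j;2p)\,b_j(k;1/2)\le\sup_{j\ge k}b_j(k;1/2).
\]
The ratio $b_{j+1}(k;1/2)/b_j(k;1/2)=\frac{j+1}{2(j+1-k)}$ is at least $1$ exactly when $j<2k$. The supremum is therefore attained at $j=2k$, and
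\[
b_m(k)\le\frac{1}{4^k}\binom{2k}{k}=\frac{(1/2)_k}{k!}\le\sigma_\alpha(k)^2.
\]
As in Theorem \ref{thm:norm}, it follows that $K_t(n,m)\le1$.

Now let $t<1$ and put $r=\frac{t-1}{t+1}\in(-1,0)$ and $x=\frac{t^2+1}{t^2-1}$. In the notation of Appendix \ref{app}, formula \eqref{eq:Jac} says that $\kappa_n=r^nR_n(x)$. Multiplying \eqref{eq:JacRec} by $r^{n+1}$ and using $2r(x-1)=(1-r)^2$, we obtain for $n\ge1$
\begin{equation}\label{eq:mono}
a_n(\kappa_{n+1}-\kappa_n)=r^2c_n(\kappa_n-\kappa_{n-1})-\frac{1-r}{4}\,d_n\kappa_n,
\end{equation}
where
\begin{align*}
d_n&=4a_n-4rc_n-(1-r)(2n+\alpha+1)\\
&=(1+2\alpha)(1+r)+\frac{\alpha^2}{2n+\alpha+2}-\frac{r\alpha^2}{2n+\alpha}.
\end{align*}
Here $a_n,c_n>0$, and $d_n\ge0$ because $\alpha\ge-1/2$ and $-1<r<0$. Starting from $\kappa_1\le\kappa_0=1$, induction in \eqref{eq:mono} shows that $(\kappa_n)_{n\ge0}$ is nonincreasing. Finally, the Cauchy--Schwarz inequality in \eqref{eq:K} gives $K_t(n,m)^2\le\kappa_n\kappa_m\le1$.
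\end{proof}

\appendix

\section{Jacobi polynomials}\label{app}

For arbitrary real parameters the Jacobi polynomials are given by \cite[(4.3.2)]{sz}
\begin{equation}\label{eq:JacDef}
P_n^{(\alpha,\beta)}(x)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\binom{n+\beta}{k}\Big(\frac{x-1}{2}\Big)^k\Big(\frac{x+1}{2}\Big)^{n-k}.
\end{equation}
In particular, $P_n^{(\alpha,\beta)}(1)=\sigma_\alpha(n)^2$ for $\alpha>-1$.

The following is needed only in Section \ref{sec:IV}. For $R_n:=P_n^{(\alpha,0)}/\sigma_\alpha(n)^2$ and $n\ge1$, the three-term recurrence relation \cite[(4.5.1)]{sz} takes the form
\begin{equation}\label{eq:JacRec}
a_nR_{n+1}(x)+c_nR_{n-1}(x)=\Big(a_n+c_n+(2n+\alpha+1)\frac{x-1}{2}\Big)R_n(x),
\end{equation}
with
\[
a_n=\frac{(n+\alpha+1)^2}{2n+\alpha+2},\qquad c_n=\frac{n^2}{2n+\alpha}.
\]

\end{document}
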